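\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\Res}{\mathcal{R}}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}}
\allowdisplaybreaks

\begin{document}
\title[Optimal rates in oscillatory thin domains]{Optimal rates of convergence in thin domains with very highly oscillatory boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate in operator norm the distance between the Neumann problem in a thin domain of $\R^{n+1}$ and its homogenized limit. The domain has thickness $\eps$ and its boundary oscillates with amplitude $\eps$ and period $\eps^\alpha$, $\alpha>1$. For $n=1$ the error is $O(\eps^{\min\{\alpha-1,2\}})$ with no smoothness of the oscillating profile, and this order is attained by every nonconstant continuous periodic profile. The upper bound comes from an estimate which needs no periodicity and includes comb-like domains. For $n\ge2$ the regularity of the profile matters: over profiles of class $C^\beta$, $0<\beta\le2$, the optimal rate is $\eps+\eps^{(\alpha-1)\beta/(\beta+n-1)}$. In every dimension, a modified diffusion matrix gives an error $O(\eps)$, uniformly in $\alpha\ge1$, for all bounded lower semicontinuous profiles.
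\end{abstract}
\maketitle

\section{Introduction}

This paper is about the speed at which the solutions of
\begin{equation}\label{OP}
-\Delta w^\eps+w^\eps=F^\eps\ \text{ in }R^\eps,\qquad
\frac{\partial w^\eps}{\partial N^\eps}=0\ \text{ on }\partial R^\eps
\end{equation}
approach their limit as the domain $R^\eps$ collapses. The model case is
$$
R^\eps=\{(x,y)\in\omega\times\R \;|\; -\eps\,b(x)<y<\eps\,G(x,x/\eps^\alpha)\},\qquad \alpha>1,
$$
where $\omega\subset\R^n$ and $G\ge 0$ is periodic in its second variable.

For $\omega=(0,1)$, Arrieta and Pereira \cite[Theorem 2.1]{AP} identified the limit problem as
$$
-\big((b+G_0)u'\big)'+p\,u=\hat f,\qquad u'(0)=u'(1)=0 .
$$
Here $G_0(x)=\min G(x,\cdot)$, $p$ is the mean thickness, and $\hat f$ is the limit of the vertical integrals of the rescaled data. They proved convergence in $L^2$, and in $H^1$ of the part of the domain below the oscillations. They also treated comb-like domains \cite[Theorem 2.4]{AP}. Neither theorem gives a rate.

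We prove the following statements, in the operator norm of $L^2$. When $b$ and $G$ depend on $x$, the rates are for Lipschitz dependence on $x$.
\begin{itemize}
\item For $n=1$ the error is $O(\eps^{\min\{\alpha-1,2\}})$, and no nonconstant continuous periodic profile does better. The estimate behind this assumes no periodicity and contains both theorems of \cite{AP}.
\item For every $n$, and with no smoothness of $G(x,\cdot)$, the error is $O(\eps)$ once the limit matrix is replaced by the matrix of a cell problem depending on $\delta=\eps^{\alpha-1}$.
\item For $n\geq 2$ the worst error over profiles of class $C^\beta$, $0<\beta\le2$, has the exact order $\eps+\delta^{\beta/(\beta+n-1)}$.
\end{itemize}
The two terms in the last rate have no analogue in the plane. The first comes from a layer at the lateral boundary. The second comes from thin ridges which run through many periods before they end.

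The limit equations are not new. Ansini and Braides \cite{AB} showed by $\Gamma$-convergence that films with fast oscillating profile are described by homogenizing first and reducing the dimension afterwards, and formula \eqref{A0} below expresses this principle. Nonsmooth periodic profiles were treated by unfolding in \cite{AV}, and three-dimensional domains in \cite{ANV}. Nonperiodic brushes of fixed height are studied in \cite{AD}. These are convergence results without rates.

The error estimates we know of concern other regimes. For thin domains without oscillations see \cite{HR,AS}. For $\alpha=1$, $n=1$, a $C^1$ periodic profile and smooth data, Pereira and Silva \cite{PS} obtained the order $\eps^{1/2}$ in $H^1$ with a corrector; see also \cite{MP}. Operator estimates are known for periodic plates whose period is comparable to their thickness \cite{CV}, and for strips of fixed width with an oscillating boundary \cite{BCFP}. To our knowledge no rate was available for \eqref{OP} with $\alpha>1$.

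Several of our tools are borrowed. We compare a test function with an approximate flux, in the manner of Prager and Synge \cite{PrS}. The skew-symmetric flux potential is classical \cite{JKO}. Gaining the factor $\eps^{1/2}$ twice in a boundary strip is familiar from \cite{Gr,Su}. Test functions which become constant inside each tooth, and the reflection argument for combs, come from \cite{AP}. What replaces the regularity theory for correctors, which is not available here, is the monotonicity of the cell energies with respect to the domain.

The paper is arranged as follows. Section \ref{basics} fixes the notation and states the results. Section \ref{tools} contains two estimates used afterwards. Planar domains are treated in Section \ref{plane}, and domains of any dimension in Section \ref{any}. The examples showing optimality for $n\ge2$ are in Section \ref{opt}.

\section{Basic facts, notation and main results}\label{basics}

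Fix constants $0<b_0\le K$. The parameters satisfy
$$
0<h\le\eps\le1,\qquad \delta=h/\eps,
$$
where $h$ is the length of the oscillations. In the model case $h=\eps^\alpha$.

We rescale the thin domain to $\Omega=\{(x,y)\,|\,(x,\eps y)\in R^\eps\}$ and write $S(x)=\{y\,|\,(x,y)\in\Omega\}$. Norms without a subscript are $L^2$ norms. Set
$$
\nabla_\eps=(\nabla_x,\eps^{-1}\partial_y),\qquad \|v\|_\eps^2=\|\nabla_\eps v\|^2+\|v\|^2,\qquad \bar v(x)=\frac1{b_0}\int_{-b_0}^0v(x,y)\,dy .
$$
For $f\in L^2(\Omega)$, problem \eqref{OP} becomes: find $u^\eps\in H^1(\Omega)$ with
\begin{equation}\label{P}
\int_\Omega\{\nabla_\eps u^\eps\cdot\nabla_\eps v+u^\eps v\}=\int_\Omega fv\qquad\forall v\in H^1(\Omega).
\end{equation}
Let $\hat f(x)=\int_{S(x)}f\,dy$. Given a uniformly positive symmetric matrix $A(x)$ and a uniformly positive weight $p(x)$, both bounded, let $u_A\in H^1(\omega)$ solve
\begin{equation}\label{LP}
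\int_\omega\{A\nabla u_A\cdot\nabla\varphi+p\,u_A\varphi\}=\int_\omega\hat f\varphi\qquad\forall\varphi\in H^1(\omega).
\end{equation}
We regard $u_A$ as a function on $\Omega$. The operator $f\mapsto u_A-u^\eps$ is symmetric in $L^2(\Omega)$, so its norm is
\begin{equation}\label{err}
\Err(A):=\sup_{\|f\|\le1}\|u^\eps-u_A\|_{L^2(\Omega)}=\sup_{\|f\|\le1}\Big|\int_\Omega f\,(u_A-u^\eps)\Big|.
\end{equation}

\step{Thin domains in the plane.}
Let $\omega=(0,1)$ and let $\Omega\subset(0,1)\times(-K,K)$ be open. We assume the following.
\begin{itemize}
\item[(H1)] $\Omega$ contains $\Omega_0=\{0<x<1,\ -b(x)<y<g(x)\}$, where $b_0\le b\le K$ and $0\le g\le K$ are Lipschitz with a constant $\Lambda\in[1,1/\eps]$.
\item[(H2)] $\|v-\bar v\|\le K\eps\|\nabla_\eps v\|$ for all $v\in H^1(\Omega)$.
\item[(H3)] There are points $0=x_0<\dots<x_N=1$ with $x_{k+1}-x_k\le h$, and numbers $e_k\ge0$, such that $S(x_k)\subset(-b(x_k)-e_k,\,g(x_k)+e_k)$.
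\end{itemize}
After enlarging $K$, (H2) is automatic if the sections $S(x)$ are intervals. For a weight $b_0\le p\le2K$, put
$$
\eta=\sum_k(x_{k+1}-x_k)\max\{e_k,e_{k+1}\},\qquad m=\sup_x\Big|\int_0^x(|S(s)|-p(s))\,ds\Big| .
$$
With $u=u_{b+g}$, we also measure the error in energy on the whole domain:
$$
\Err_1=\sup_{\|f\|\le1}\big\{\|\partial_xu^\eps-\chi_{\Omega_0}u'\|^2+\eps^{-2}\|\partial_yu^\eps\|^2+\|u^\eps-u\|^2\big\}.
$$

\begin{theorem}\label{T1}
Under {\rm(H1)--(H3)} there is $C=C(b_0,K)$ such that
$$
\Err(b+g)+\Err_1\le C\,(\delta+\Lambda^2\eps^2+\eta+m).
$$
\end{theorem}

We apply this to the two families of \cite{AP}. In both, $\alpha>1$ and $b$ is piecewise $C^1$ with values in $[b_0,K]$.

\emph{Type I.} Here $\Omega$ is the region $-b(x)<y<G(x,x/\eps^\alpha)$. The function $0\le G\le K$ is continuous in $x$, uniformly in the second variable. Each $G(x,\cdot)$ is lower semicontinuous and has a period $l(x)\le L$. We set $G_0(x)=\min G(x,\cdot)$, and $p(x)$ is $b(x)$ plus the mean of $G(x,\cdot)$.

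\emph{Type II.} Here $\Omega$ is the region $-b(x)<y<0$, with a tooth glued on top of each complete interval $(kL\eps^\alpha,(k+1)L\eps^\alpha)$. Each tooth is a copy of a Lipschitz open set $Q_0\subset(0,L)\times(0,H)$, compressed horizontally by $\eps^\alpha$. The closure of $Q_0$ avoids the sides of this rectangle above $y=0$. Moreover $\|v\|\le C\|\nabla v\|$ for all $v\in H^1(Q_0)$ vanishing on the base along which the tooth is glued. We set $G_0=0$ and $p=b+|Q_0|/L$.

\begin{corollary}\label{C1}
For these domains, define $\Err_1$ with $g=G_0$.
\begin{itemize}
\item[(i)] $\Err(b+G_0)+\Err_1\to0$ as $\eps\to0$.
\item[(ii)] If $b$, and $G$ in Type I, are Lipschitz in $x$ (uniformly in the second variable), then $\Err(b+G_0)+\Err_1\le C\eps^{\min\{\alpha-1,2\}}$.
\item[(iii)] In Type I, let $b$ be constant and let $G(x,z)=G(z)$ be any nonconstant continuous periodic function. Then $\Err(b+G_0)$ and $\Err_1$ are both at least $c\,\eps^{\min\{\alpha-1,2\}}$ for small $\eps$, with $c>0$.
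\end{itemize}
\end{corollary}

Part (i) implies Theorems 2.1 and 2.4 of \cite{AP}, because weak $L^2$ convergence of $\hat f$ gives strong $H^1$ convergence of the solutions of \eqref{LP}.

\step{Thin domains in any dimension.}
Let $\omega\subset\R^n$ be a smooth bounded domain, let $\T=\R^n/\Z^n$, and let
$$
\Omega=\{(x,y)\,|\,x\in\omega,\ -b(x)<y<G(x,x/h)\}.
$$
\begin{itemize}
\item[(HG)] $b:\omega\to[b_0,K]$ and $G:\omega\times\T\to[0,K]$ satisfy
$$|b(x)-b(x')|+|G(x,z)-G(x',z)|\le K|x-x'|,$$
and each $G(x,\cdot)$ is lower semicontinuous.
\end{itemize}
The cell is $Y(x)=\{(z,y)\in\T\times\R\,|\,-b(x)<y<G(x,z)\}$, and $p(x)=|Y(x)|$. Write $D_\delta=(\nabla_z,\delta\partial_y)$, and identify $\xi\in\R^n$ with $(\xi,0)\in\R^{n+1}$ when needed. Define symmetric matrices by
\begin{gather}
A_\delta(x)\xi\cdot\xi=\min_{X\in H^1(Y(x))}\int_{Y(x)}|\xi+D_\delta X|^2,\notag\\
A_0(x)\xi\cdot\xi=b(x)|\xi|^2+\int_0^K a_\xi\big(\{G(x,\cdot)>y\}\big)\,dy,\label{A0}
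\end{gather}
where $a_\xi(O)=\inf_{X\in H^1(O)}\int_O|\xi+\nabla X|^2$ for open $O\subset\T$. Fubini's theorem gives $b_0I\le A_0\le A_\delta\le2KI$. For $n=1$ we have $A_0=b+G_0$.

\begin{theorem}\label{T2}
Assume {\rm(HG)}. There are $c,C>0$, depending only on $\omega,b_0,K$, such that the following holds for all $0<h\le\eps\le1$.
\begin{itemize}
\item[(i)] $\Err(A_\delta)\le C\eps$. For small $\eps$, the corrected function $U$ of \eqref{U} satisfies $\|u^\eps-U\|_\eps\le C\eps^{1/2}\|f\|$.
\item[(ii)] $\Err(A_0)\le C(\eps+\|A_\delta-A_0\|_{L^\infty})$, and $\|A_\delta-A_0\|_{L^\infty}\to0$ as $\delta\to0$.
\item[(iii)] If $b$ and $G$ do not depend on $x$, then $\Err(A_0)\ge c\,|A_\delta-A_0|-C\eps$.
\end{itemize}
\end{theorem}

Thus, up to $O(\eps)$, the rate for each periodic profile is that of its cell problem. To estimate the latter, let $\rho(r)$ be such that, on every cube of side $r$ in $\R^n$, each $G(x,\cdot)$ differs from some affine function by at most $\rho(r)$. Any modulus of continuity of the profiles will do. For profiles bounded in $C^\beta$, $0<\beta\le2$, we may take $\rho(r)=Cr^\beta$.

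\begin{theorem}\label{T3}
Under {\rm(HG)},
$$
\Err(A_0)\le C\Big(\eps+\inf_{0<r\le1}\{\rho(r)+\delta\,r^{1-n}\}\Big),\qquad C=C(\omega,b_0,K).
$$
\end{theorem}

\begin{theorem}\label{T4}
Let $n\ge2$, $b=1$, $h=\eps^\alpha$ with $\alpha>1$, and $0<\beta\le2$. Let $\mathcal G_\beta$ be the set of nonnegative $G=G(z)$ with $\|G\|_{C^\beta(\T)}\le1$. Then, for small $\eps$,
$$
c\,\big(\eps+\eps^{(\alpha-1)\theta}\big)\le\sup_{G\in\mathcal G_\beta}\Err(A_0)\le C\big(\eps+\eps^{(\alpha-1)\theta}\big),\qquad\theta=\frac{\beta}{\beta+n-1}.
$$
\end{theorem}

\begin{remark}
For $n\ge2$ and $\beta>2$ we have not determined the optimal exponent. The proof of the lower bound in Theorem \ref{T4} works for every $\beta>0$, but our upper bound stays at $\theta=2/(n+1)$. Also, Theorem \ref{T4} concerns the worst profile in the class, which may depend on $\eps$. Individual profiles are governed by Theorem \ref{T2}.
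\end{remark}

\section{Two basic estimates}\label{tools}

The first estimate bounds the quadratic form in \eqref{err} by means of a flux $\sigma$ and a test function $U$.

\begin{lemma}\label{L1}
Let $u\in L^2(\Omega)$, $\sigma\in L^2(\Omega)^{n+1}$ and $U\in H^1(\Omega)$. Put
\begin{gather*}
\Res(v)=\int_\Omega\{\sigma\cdot\nabla_\eps v+(u-f)v\},\qquad \|\Res\|=\sup_{\|v\|_\eps\le1}|\Res(v)|,\\
D=\|\nabla_\eps U-\sigma\|^2+\|U-u\|^2,\qquad E=\|\nabla_\eps u^\eps-\sigma\|^2+\|u^\eps-u\|^2,\\
M=\int_\Omega fu-\|\sigma\|^2-\|u\|^2 .
\end{gather*}
Then $\|u^\eps-U\|_\eps\le\|\Res\|+D^{1/2}$, $E^{1/2}\le\|\Res\|+2D^{1/2}$, and
$$
\Big|\int_\Omega f(u-u^\eps)-E\Big|\le|M|+2|\Res(U)|+2\|\Res\|\big(\|\Res\|+D^{1/2}\big).
$$
\end{lemma}

\begin{proof}
For $e=u^\eps-U$, equation \eqref{P} gives
$$
\|e\|_\eps^2=-\Res(e)-\int_\Omega\{(\nabla_\eps U-\sigma)\cdot\nabla_\eps e+(U-u)e\}.
$$
The first two bounds follow. Expanding $E$ and using $\|u^\eps\|_\eps^2=\int fu^\eps$, we find
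$$
\int_\Omega f(u-u^\eps)-E=M+2\Res(u^\eps)=M+2\Res(U)+2\Res(e).\qedhere
$$
\end{proof}

The second estimate describes how the cell problem depends on the cell. We call $Y=\{(z,y)\in\T\times\R\,|\,\gamma_-<y<\gamma_+(z)\}$ \emph{admissible} if $\gamma_-\in[-2K,-3b_0/4]$ is constant and $\gamma_+:\T\to[-b_0/4,2K]$ is lower semicontinuous. The distance between two such cells is the uniform distance between their pairs $(\gamma_-,\gamma_+)$.

Every admissible cell contains the slab $\T\times(-3b_0/4,-b_0/4)$. If $X\in H^1(Y)$ has mean zero on the slab, Poincar\'e's inequality on the slab and on vertical segments gives
\begin{equation}\label{cellP}
\delta\|X\|_{L^2(Y)}\le C\|D_\delta X\|_{L^2(Y)}.
\end{equation}
So $\int_Y|\xi+D_\delta X|^2$ has a unique minimizer $X$ with this normalization, which we call the corrector. Denote the minimum by $A_Y\xi\cdot\xi$. The flux is $q=\chi_Y(\xi+D_\delta X)$, and $q'$ stands for its first $n$ components. Then
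\begin{equation}\label{flux}
\int_Y q\cdot D_\delta V=0\quad\forall V\in H^1(Y),\qquad\int_Y q'=A_Y\xi,\qquad\|q\|^2=A_Y\xi\cdot\xi .
\end{equation}
Let $I=(-3K,3K)$. For vector fields $F$ on $\T\times I$ put $\|F\|_*=\|F\|+\|\partial_yF\|$.

\begin{lemma}\label{L2}
Let $Y,\tilde Y$ be admissible cells at distance at most $s\le b_0/4$, and let $|\xi|\le1$. With $C$ independent of $\delta\in(0,1]$,
\begin{gather}
|A_Y-A_{\tilde Y}|\le Cs,\qquad\Big|\int_{\T\times I}(q-\tilde q)\cdot F\Big|\le Cs\|F\|_*,\label{weak}\\
\|q-\tilde q\|^2+\delta^2\|X-\tilde X\|^2_{L^2(Y\cap\tilde Y)}\le Cs.\label{strong}
\end{gather}
\end{lemma}

\begin{proof}
Let $B_Y(F)=\inf_{V\in H^1(Y)}\int_Y|F+D_\delta V|^2$. This is a quadratic form in $F$, it is at most $\|F\|^2$, and it increases with $Y$.

Let $Y^s=\{\gamma_--s<y<\gamma_++s\}$. Define $\phi(y)=y+s$ for $y\le-3b_0/4-s$ and $\phi(y)=y-s$ for $y\ge-b_0/4+s$, with $\phi$ affine in between. Acting in the variable $y$, $\phi$ maps $Y^s$ onto $Y$. Since $|\phi(y)-y|\le s$, we have $\|F-F\circ\phi\|_{L^2(Y^s)}\le Cs\|\partial_yF\|$. Moreover $|\phi'-1|\le Cs$.

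If $V$ is a minimizer for $B_Y(F)$, then $\|D_\delta V\|\le\|F\|$. Using $V\circ\phi$ as a competitor on $Y^s$, we obtain
$$
B_{Y^s}(F)^{1/2}\le(1+Cs)B_Y(F)^{1/2}+Cs\|F\|_* .
$$
Since $\tilde Y\subset Y^s$ and $Y\subset\tilde Y^s$, it follows that $|B_Y(F)-B_{\tilde Y}(F)|\le Cs\|F\|_*^2$. The polar form of $B_Y$ at the pair $(\xi,F)$ is $\int q\cdot F$. Polarization therefore gives \eqref{weak}.

If $\tilde Y\subset Y$, then \eqref{flux} gives $\int q\cdot\tilde q=A_{\tilde Y}\xi\cdot\xi$. Hence $\|q-\tilde q\|^2=(A_Y-A_{\tilde Y})\xi\cdot\xi\le Cs$. In general we compare both cells with the admissible cell $Y\cap\tilde Y$. On that cell $D_\delta(X-\tilde X)=q-\tilde q$, so \eqref{cellP} completes the proof of \eqref{strong}.
\end{proof}

In particular, under (HG) the matrices $A_\delta$ are Lipschitz in $x$, uniformly in $\delta$.

\section{Thin domains in the plane}\label{plane}

\subsection{Proof of Theorem \ref{T1}}
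Let $\|f\|\le1$, $a=b+g$ and $u=u_a$. We have $\|u\|_{H^1}\le C$ and $au'=\int_0^x(pu-\hat f)$. Hence $\|u\|_{W^{1,\infty}}\le C$, independently of $\Lambda$. An integration by parts shows that
\begin{equation}\label{mass1}
\Big|\int_0^1(|S|-p)\varphi\Big|\le Cm\|\varphi\|_{W^{1,1}(0,1)}.
\end{equation}
We use Lemma \ref{L1} with $\sigma=(\chi_{\Omega_0}u',0)$. By \eqref{LP} and \eqref{mass1}, $|M|\le Cm$.

\step{(a). The test function.}
Let $d(x,y)=\max\{y-g(x),-b(x)-y\}$ and $\bar e_k=\max\{e_k,e_{k+1}\}$. For $x_k\le x\le x_{k+1}$ define
$$
\lambda=\min\{1,(d-\bar e_k)_+/\delta\},\qquad U=u(x)+\lambda\,\big(u(x_k)-u(x)\big).
$$
By (H3), $d<e_k$ on $\Omega\cap\{x=x_k\}$. So $\lambda$ vanishes near this set on both sides, and $U$ is locally Lipschitz in $\Omega$.

We have $|U-u|\le Ch$, and $\nabla_\eps U=\sigma$ almost everywhere where $d<0$ or $d>\bar e_k+\delta$. The remaining set has measure at most $2(\eta+\delta)$. On it
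$$
|\nabla_\eps U|\le C\Big(1+\frac{h\Lambda}{\delta}+\frac h{\eps\delta}\Big)\le C .
$$
Thus $U\in H^1(\Omega)$ and $D\le C(\eta+\delta)$. Since $U=u$ in $\Omega_0$, we also get $\Res(U)=-M+O(h)$.

\step{(b). The residual.}
For $v\in H^1(\Omega)$ let $v_0(x)=a^{-1}\int_{-b}^gv\,dy$. Then
$$
av_0'=\int_{-b}^g\partial_xv\,dy+g'\,\big(v(x,g)-v_0\big)+b'\,\big(v(x,-b)-v_0\big).
$$
The last two terms are at most $C\Lambda\|\partial_yv\|\le C\Lambda\eps\|v\|_\eps$ in $L^2(0,1)$. In particular $\|v_0\|_{H^1}\le C\|v\|_\eps$. Also $\|v_0-\bar v\|\le C\|\partial_yv\|$, so (H2) gives $\|v-v_0\|\le C\eps\|v\|_\eps$. Using \eqref{LP} with $\varphi=v_0$, we obtain
$$
\Res(v)=\int_0^1(|S|-p)uv_0+O(\Lambda\eps\|v\|_\eps).
$$
Hence $\|\Res\|\le C(m+\Lambda\eps)$.

\step{(c). Conclusion.}
Since $m\le2K$, Lemma \ref{L1} gives $E\le C(\eta+\delta+m+\Lambda^2\eps^2)$ and
\begin{equation}\label{id}
\Big|\int_\Omega f(u-u^\eps)-E\Big|\le C\Big(m+h+\Lambda^2\eps^2+\Lambda\eps\,(\eta+\delta)^{1/2}\Big).
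\end{equation}
Here we used that $\eta$ may be taken bounded, because $e_k=K$ is always allowed in (H3). The theorem follows from \eqref{err}.\qed

\subsection{Proof of Corollary \ref{C1}}\

\step{(a). The hypotheses for Type I.}
Let $\varpi$ be the modulus of continuity of $G$ in $x$. It is also a modulus for $G_0$ and for the mean of $G(x,\cdot)$. Take $h=4L\eps^\alpha$, and divide $(0,1)$ into intervals of lengths between $L\eps^\alpha$ and $2L\eps^\alpha$. In the interval starting at $s$, choose $x_k$ with $G(s,x_k/\eps^\alpha)=G_0(s)$. Consecutive points are at most $h$ apart, and
$$
G(x_k,x_k/\eps^\alpha)\le G_0(x_k)+2\varpi(h).
$$
On any interval $(s,s+l(s)\eps^\alpha)$, the mean of $|S|-p$ is at most $2\varpi(h)$ in absolute value. Placing such intervals one after another gives $m\le2\varpi(h)+Ch$.

\step{(b). The hypotheses for Type II.}
Use the points $kL\eps^\alpha$ as the $x_k$; there are no teeth above them. Clearly $m\le C\eps^\alpha$. To check (H2), set $v^*(x,y)=v(x,-b_0y/H)$ in the teeth. Then $v-v^*$ vanishes on their bases. The rescaled inequality for $Q_0$ gives, with norms taken in the teeth,
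$$
\|v-v^*\|\le C\big(\eps^\alpha\|\partial_x(v-v^*)\|+\|\partial_y(v-v^*)\|\big)\le C\eps\|\nabla_\eps v\|_{L^2(\Omega)} .
$$
Poincar\'e's inequality on vertical segments bounds $v^*-\bar v$ in the teeth and $v-\bar v$ below them.

\step{(c). Upper bounds.}
In case (ii) take $g=G_0$. Then $\eta+m\le C\eps^\alpha$, and Theorem \ref{T1} applies.

For (i), fix $s>0$. Choose Lipschitz functions $b_0\le\tilde b\le b$ and $0\le g\le G_0$ with $\|b-\tilde b\|_{L^1}+\|G_0-g\|_{L^1}\le s$, and apply Theorem \ref{T1} to them. Now $\eta$ is bounded by Riemann sums of $(b-\tilde b)+(G_0-g)$, plus $o(1)$. The bound of the theorem therefore has upper limit at most $Cs$, with $C$ independent of $\Lambda$. Since the solutions of \eqref{LP} have bounded derivatives,
$$
\|u_{b+G_0}-u_{\tilde b+g}\|_{H^1}\le Cs^{1/2}\|f\|,
$$
and the two sets $\Omega_0$ differ in measure by at most $s$. Letting $s\to0$ proves (i).

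\step{(d). Lower bounds.}
After a vertical translation we may assume $\min G=0$. For simplicity of notation let the period be $1$, and put $h=\eps^\alpha$.

First take $f=\varphi(y)$, where $0\ne\varphi\in C_c^\infty(-b,0)$ has mean zero. Then $u=0$, and
$$
E=\int_\Omega fu^\eps=\|u^\eps\|_\eps^2\ge\frac{\|\varphi\|^4}{\|\varphi\|_\eps^2}\ge c\eps^2 .
$$
This settles $\alpha\ge3$.

For $\alpha<3$ take $u=\cos\pi x$ and $f=(b\pi^2+p)u/|S(x)|$, so that $u=u_b$. Choose $\Psi\in C_c^\infty(\{G>0\}\times\R)$, periodic in $z$, with $\int_\T\Psi(z,0)\,dz=1$. Choose $\zeta\in C_c^\infty(0,1)$ with $\int\zeta u'=1$. For small $\eps$,
$$
\psi=\delta\,\zeta(x)\,\Psi(x/h,y/\delta)\in C_c^\infty(\Omega).
$$
The field $F=(\partial_y\psi,-\eps\partial_x\psi)$ is orthogonal to $\nabla_\eps u^\eps$. It is bounded and supported in $|y|\le C\delta$, so $\|F\|^2\le C\delta$. On the other hand,
$$
\int_\Omega\sigma\cdot F=\int_0^1u'(x)\psi(x,0)\,dx=\delta\,(1+o(1)).
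$$
Hence $E\ge c\delta$. Taking the $x_k$ at zeros of $G$, we have $\eta=0$ and $m\le Ch$. The right side of \eqref{id} is then $O(h+\eps^2+\eps\delta^{1/2})$, which is $o(\delta)$ because $\alpha<3$. So $\int f(u-u^\eps)\ge c\delta$ as well.\qed

\section{Thin domains in any dimension}\label{any}

\subsection{The cell problem as $\delta\to0$}
We fix $x$ and write $O(y)=\{z\in\T\,|\,G(x,z)>y\}$. These sets need not satisfy a Poincar\'e inequality. There is one, however, if the gradient is measured on a slightly lower level.

\begin{lemma}\label{L3}
Let $0<r\le1$, $\tau\ge4\rho(r)$, $y\in\R$ and $v\in H^1(O(y-\tau))$. There is a locally constant function $\kappa$ on $O(y)$, with finitely many values, such that
$$
\|v-\kappa\|_{L^2(O(y))}\le C(n)\,r^{1-n}\|\nabla v\|_{L^2(O(y-\tau))}.
$$
\end{lemma}

\begin{proof}
Write $\rho=\rho(r)$ and $G=G(x,\cdot)$. Divide $\T$ into closed cubes $Q$ of side $1/N$, where $N=\lceil4/r\rceil$. Let $Q^*$ be the concentric open cube of side $3/N$, and let $\ell_Q$ be affine with $|G-\ell_Q|\le\rho$ on $Q^*$. The convex set $P_Q=\{z\in Q^*\,|\,\ell_Q>y-3\rho\}$ satisfies
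$$
O(y)\cap Q\subset P_Q\subset O(y-\tau).
$$
Consider the graph whose vertices are the cubes meeting $O(y)$, with $Q$ and $Q'$ joined when there is a point $z_0\in Q\cap Q'\cap O(y)$. On half of the ball $B(z_0,1/N)$ we have $\ell_Q\ge\ell_Q(z_0)>y-\rho$. There $G>y-2\rho$, and so $\ell_{Q'}>y-3\rho$. Thus $|P_Q\cap P_{Q'}|\ge cN^{-n}$, and this includes the case $Q=Q'$.

Let $v_Q$ be the mean of $v$ on $P_Q$. Poincar\'e's inequality on convex sets \cite[(7.45)]{GT} gives $\|v-v_Q\|_{L^2(P_Q)}\le CN^{-1}\|\nabla v\|_{L^2(P_Q)}$. For joined cubes it follows that
$$
|v_Q-v_{Q'}|\le CN^{n/2-1}\|\nabla v\|_{L^2(P_Q\cup P_{Q'})}.
$$
A simple path has at most $N^n$ vertices, and the sets $P_Q$ have bounded overlap. By the Cauchy--Schwarz inequality, any two cubes in the same component of the graph satisfy
$$
|v_Q-v_{Q'}|\le CN^{n-1}\|\nabla v\|_{L^2(O(y-\tau))}.
$$
The components of the graph split $O(y)$ into finitely many relatively closed, hence open, pieces. On each piece let $\kappa$ be one of the corresponding values $v_Q$. Since $|\T|=1$, the estimate follows.
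\end{proof}

\begin{lemma}\label{L4}
We have $\|A_\delta-A_0\|_{L^\infty}\to0$ as $\delta\to0$, and
$$
\|A_\delta-A_0\|_{L^\infty}\le C\big(\rho(r)+\delta r^{1-n}\big)\qquad\text{for }0<r\le1 .
$$
\end{lemma}

\begin{proof}
Fix $x$, a unit vector $\xi$, and $0<\tau\le1$. Put $O_j=O(j\tau)$ and $a_j=a_\xi(O_j)$ for $-1\le j\le K/\tau$. Then $O_{-1}=\T$, and $a_j$ decreases from $a_{-1}=1$. Let $X_{-1}=0$. For $j\ge0$ choose $X_j\in H^1(O_j)$ with $\int_{O_j}|\xi+\nabla X_j|^2\le a_j+\tau$.

The function $(X_j+X_{j-1})/2$ is a competitor for $a_j$. The parallelogram identity therefore gives
$$
\tfrac12\|\nabla(X_j-X_{j-1})\|^2_{L^2(O_j)}\le a_{j-1}-a_j+2\tau .
$$
The sum telescopes, so that
\begin{equation}\label{tel}
\sum_{j\geq0}\|\nabla(X_j-X_{j-1})\|^2_{L^2(O_j)}\le C.
\end{equation}

Let $\kappa_j$ be locally constant on $O_{j+1}$, with finitely many values. Define $W_{-1}=0$ and
$$
W_j=W_{j-1}+X_j-X_{j-1}-\kappa_j\quad\text{on }O_{j+1},
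$$
so that $\nabla W_j=\nabla X_j$. Let $X=0$ for $y\le\tau$. For $(j+1)\tau\le y\le(j+2)\tau$, let $X$ interpolate linearly in $y$ from $W_{j-1}$ to $W_j$. The slices of $Y(x)$ in this layer lie in $O_{j+1}$, so $X\in H^1(Y(x))$.

By convexity, $\int|\xi+\nabla_zX|^2$ over this layer is at most $\tau(a_{j-1}+\tau)$. Since $\tau\sum_{j\ge1}a_j\le\int_0^Ka_\xi(O(y))\,dy$, we conclude that
$$
A_\delta\xi\cdot\xi\le A_0\xi\cdot\xi+C\tau+\frac{\delta^2}\tau\sum_{j\ge0}\|X_j-X_{j-1}-\kappa_j\|^2_{L^2(O_{j+1})}.
$$

Take $\kappa_j=0$, let $\delta\to0$, and then let $\tau\to0$. This gives $A_\delta(x)\to A_0(x)$. The convergence is uniform because the $A_\delta$ are uniformly Lipschitz.

Next take $\tau=4\rho(r)+\delta r^{1-n}$. We may assume $\tau\le1$, since otherwise the estimate is trivial. Choose $\kappa_j$ by Lemma \ref{L3}. By \eqref{tel}, the last term is then at most $C\delta^2r^{2-2n}/\tau\le C\tau$.
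\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Since $\Err(A_\delta)\le C$, we may assume that $\eps$ is small. Let $\|f\|\le1$ and $u=u_{A_\delta}$. The matrices $A_\delta$ are uniformly Lipschitz and elliptic, so $\|u\|_{H^2(\omega)}\le C$ by standard regularity for the conormal problem. We extend $u$ to $H^2(\R^n)$. We shall use
\begin{equation}\label{mass2}
\Big|\int_\omega(|S|-p)\varphi\Big|\le Ch\|\varphi\|_{W^{1,1}(\omega)}.
\end{equation}
Indeed, $|S|-p$ is bounded and has mean $O(h)$ on each cube of the grid $h\Z^n$ contained in $\omega$. On these cubes we apply Poincar\'e's inequality. The rest of $\omega$ lies within $Ch$ of $\partial\omega$, and there $\int|\varphi|\le Ch\|\varphi\|_{W^{1,1}}$.

\step{(a). Freezing the cell.}
Let $\ell=h\lceil\eps/h\rceil\in[\eps,2\eps]$. Consider the partition of unity
$$
\zeta_k(x)=\prod_{i=1}^n(1-|x_i/\ell-k_i|)_+,\qquad k\in\Z^n,
$$
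and let $Q_k$ be the support of $\zeta_k$. For $F$ defined on $\T\times I$, write $F^h(x,y)=F(x/h,y)$. Since $\ell/h$ is an integer, $\sum_{\mu\in\Z^n}\zeta_k(x+h\mu)=(\ell/h)^n$. Therefore
\begin{equation}\label{avg}
\int\zeta_k|F^h|^2=\ell^n\|F\|^2,\qquad\int_{Q_k\times I}|F^h|^2=(2\ell)^n\|F\|^2 .
\end{equation}
Let $J\supset J_0\supset J_1$ be the sets of indices with $Q_k\cap\omega\ne\emptyset$, with $Q_k\subset\omega$, and with $3Q_k\subset\omega$, respectively. For $j,k\in J$, write $j\sim k$ if $Q_j\cap Q_k\ne\emptyset$. Let $\omega_b$ be the part of $\omega$ covered by the $Q_j$ with $j\in J\setminus J_1$, and let $\Omega_b=\Omega\cap(\omega_b\times\R)$. On $\omega\setminus\omega_b$ we have $\sum_{J_0}\zeta_k=1$.

Let $\xi_k$ be the mean of $\nabla u$ on $Q_k$, and let $M_k=\eps^{-n/2}\|u\|_{H^2(3Q_k)}$. For $j\sim k$,
$$
|\xi_k|\le CM_j,\qquad|\xi_k-\xi_j|\le C\eps M_j,\qquad\|\nabla u-\xi_j\|_{L^2(Q_j)}\le C\eps^{1+n/2}M_j .
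$$
The integral of $|\nabla u|^2$ over a $C\eps$-neighborhood of $\partial\omega$ is at most $C\eps\|u\|_{H^2}^2$. Hence
\begin{equation}\label{sums}
\sum_{j\in J}\eps^nM_j^2\le C,\qquad\|\nabla u\|^2_{L^2(\omega_b)}+\sum_{j\in J\setminus J_1}\sum_{k\sim j}\eps^n|\xi_k|^2\le C\eps .
\end{equation}

Pick $x_k\in Q_k\cap\omega$. For a suitable $s=C\eps$, the admissible cells
$$
Y_k^\pm=\{-b(x_k)\mp s<y<G(x_k,z)\pm s\}
$$
satisfy $Y_k^-\subset Y(x)\subset Y_k^+$ for all $x\in3Q_k\cap\omega$. In the direction $\xi_k$, let $X_k$ and $q_k^+$ be the corrector and flux of $Y_k^+$, and let $q_k$ be the flux of $Y_k^-$. Put $A_k=A_{Y_k^-}$. Then $|A_k-A_\delta|\le C\eps$ on $Q_k\cap\omega$, and $h\|X_k\|\le C\eps|\xi_k|$ by \eqref{cellP}. Lemma \ref{L2} and linearity in $\xi$ give, for $j\sim k$,
\begin{gather}
\|q_j^+-q_j\|+\|q_k-q_j\|+\delta\|X_k-X_j\|_{L^2(Y_k^+\cap Y_j^+)}\le C\eps^{1/2}M_j,\label{nb1}\\
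\Big|\int(q_k-q_j)\cdot F\Big|\le C\eps M_j\|F\|_* .\label{nb2}
\end{gather}

\step{(b). The test function and the flux.}
The test function is built on the outer cells and the flux on the inner ones:
\begin{equation}\label{U}
U=u+h\sum_{k\in J}\zeta_kX_k^h,\qquad\sigma=\sum_{k\in J_0}\zeta_kq_k^h .
\end{equation}
Thus $U\in H^1(\Omega)$, $\sigma$ vanishes outside $\Omega$, and $\|U-u\|\le C\eps$. In $\Omega$,
$$
\nabla_\eps U=\sum_J\zeta_k(q_k^+)^h+\sum_J\zeta_k(\nabla u-\xi_k)+h\sum_JX_k^h\nabla\zeta_k .
$$
The second sum is $O(\eps)$ in $L^2$. Since $\sum_J\nabla\zeta_k=0$ in $\omega$, above $Q_j$ we may replace $X_k$ by $X_k-X_j$ in the third sum. That sum is then $O(\eps^{1/2})$ in $L^2$, by \eqref{avg}, \eqref{sums} and \eqref{nb1}. The same three estimates compare the first sum with $\sigma$. We obtain
\begin{equation}\label{Dbound}
D\le C\eps,\qquad\|U\|_\eps\le C,\qquad\|\nabla_\eps U\|^2_{L^2(\Omega_b)}\le C\eps .
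\end{equation}

Above $\omega\setminus\omega_b$ we have
$$
|\sigma|^2=\sum_k\zeta_k|q_k^h|^2-\tfrac12\sum_{j,k}\zeta_j\zeta_k|q_j^h-q_k^h|^2 .
$$
The double sum has integral $O(\eps)$, and the region above $\omega_b$ contributes $O(\eps)$. By \eqref{flux} and \eqref{avg},
$$
\|\sigma\|^2=\sum_{J_0}\int\zeta_k\,A_k\xi_k\cdot\xi_k+O(\eps)=\int_\omega A_\delta\nabla u\cdot\nabla u+O(\eps).
$$
Together with \eqref{LP} and \eqref{mass2}, this gives $|M|\le C\eps$.

\step{(c). The residual.}
We claim that
\begin{equation}\label{res}
|\Res(v)|\le C\,T(v),\qquad T(v):=\eps\|v\|_\eps+\eps^{1/2}\|\nabla_\eps v\|_{L^2(\Omega_b)} .
\end{equation}
Write $v=\bar v+\tilde v$. On almost every vertical line, extend $\tilde v$ to $I$ by its values at the two ends of $S(x)$. Let $n_j$ be the $L^2$ norm of $\nabla_\eps v$ on the part of $\Omega$ above $Q_j$. Then
$$
\|\tilde v\|+\|\partial_y\tilde v\|\le C\eps\,n_j\quad\text{on }(Q_j\cap\omega)\times I .
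$$

\emph{The term in $\tilde v$.} For $k\in J_0$, the function $\sum_{\mu\in\Z^n}(\zeta_k\tilde v)(h(z+\mu),y)$ belongs to $H^1(Y_k^-)$. Using it as $V$ in \eqref{flux} gives $\int q_k^h\cdot\nabla_\eps(\zeta_k\tilde v)=0$. Hence
$$
\int_\Omega\sigma\cdot\nabla_\eps\tilde v=-\sum_{j\in J}\ \sum_{k\in J_0,\,k\sim j}\int\zeta_j\,\tilde v\,\nabla\zeta_k\cdot(q_k')^h .
$$
For $j\in J\setminus J_1$, the inner sum is at most $Cn_j\eps^{n/2}\sum_{k\sim j}|\xi_k|$. By \eqref{sums}, these indices contribute at most $C\eps^{1/2}\|\nabla_\eps v\|_{L^2(\Omega_b)}$.

For $j\in J_1$ we may replace $q_k$ by $q_k-q_j$. Each integral then equals $\int(q_k-q_j)\cdot F_{jk}$, where
$$
F_{jk}(z,y)=h^n\sum_{\mu\in\Z^n}(\zeta_j\tilde v\,\nabla\zeta_k)(h(z+\mu),y).
$$
For each $z$ this sum has at most $C(\eps/h)^n$ nonzero terms. The Cauchy--Schwarz inequality gives $\|F_{jk}\|_*\le C\eps^{n/2}n_j$. By \eqref{nb2}, these indices contribute at most $C\eps\sum_j\eps^{n/2}M_jn_j\le C\eps\|v\|_\eps$.

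\emph{The term in $\bar v$.} By \eqref{flux}, the field $\hat q_k(z)=\int q_k'\,dy$ is divergence free on $\T$ and has mean $A_k\xi_k$. Fourier series give a skew-symmetric matrix field $\Theta_k\in H^1(\T)$ with $\dv\Theta_k=\hat q_k-A_k\xi_k$, and the map $\hat q_k\mapsto\Theta_k$ is linear and bounded in $L^2$. Taking $F$ independent of $y$ in \eqref{nb2} shows that $\|\hat q_k-\hat q_j\|\le C\eps M_j$. So
$$
\|\Theta_k\|\le C|\xi_k|,\qquad\|\Theta_k-\Theta_j\|\le C\eps M_j\quad(j\sim k).
$$
Integrating by parts and using skew-symmetry,
$$
\int_\Omega\sigma\cdot\nabla_\eps\bar v=\sum_{J_0}\int_\omega\zeta_kA_k\xi_k\cdot\nabla\bar v-h\sum_{J_0}\int_\omega(\Theta_k^h\nabla\zeta_k)\cdot\nabla\bar v .
$$
The first sum is $\int_\omega A_\delta\nabla u\cdot\nabla\bar v+O(T(v))$. In the second we insert $\sum_J\zeta_j=1$ as before, and subtract $\Theta_j$ when $j\in J_1$. Since $h|\nabla\zeta_k|\le C$, that term is $O(T(v))$.

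\emph{The zero order term.} By \eqref{mass2},
$$
\int_\Omega(u-f)v=\int_\omega(pu-\hat f)\bar v+O(\eps\|v\|_\eps).
$$
Adding the three terms and using \eqref{LP} with $\varphi=\bar v$, we get \eqref{res}.

\step{(d). Conclusion.}
By \eqref{res} and \eqref{Dbound}, $\|\Res\|\le C\eps^{1/2}$ and $|\Res(U)|\le C\eps$. Lemma \ref{L1} and \eqref{err} now prove (i). Part (ii) follows from Lemma \ref{L4} and the energy estimate
$$
\|u_{A_\delta}-u_{A_0}\|_{H^1}\le C\|A_\delta-A_0\|_{L^\infty}\|f\| .
$$

For (iii), let $B=A_\delta-A_0$, so that $0\le B\le CA_0$. Fix $0\ne\varphi\in C_c^\infty(\omega)$, and take $f=(-\dv(A_0\nabla\varphi)+p\varphi)/|S(x)|$. Then $u_{A_0}=\varphi$ and $\|f\|\le C$. The variational characterization of $u_{A_\delta}$ gives
\begin{align*}
\int_\Omega f(\varphi-u_{A_\delta})&=\min_{v\in H^1(\omega)}\int_\omega\big\{A_0\nabla(v-\varphi)\cdot\nabla(v-\varphi)+p(v-\varphi)^2+B\nabla v\cdot\nabla v\big\}\\
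&\ge c\int_\omega B\nabla\varphi\cdot\nabla\varphi\ \ge\ c\,|B| .
\end{align*}
The last step holds because the matrix $\int\nabla\varphi\otimes\nabla\varphi$ is positive definite. Now (iii) follows from (i).\qed

\medskip
Theorem \ref{T3} follows at once from Theorem \ref{T2}(ii) and Lemma \ref{L4}.

\section{Optimality in higher dimensions}\label{opt}

We prove Theorem \ref{T4}. The upper bound is Theorem \ref{T3} with $r=\delta^{1/(\beta+n-1)}$. For the lower bound we use two profiles, one for each term.

\step{(a). A long winding ridge.}
Let
$$
N=\lceil\delta^{-1/(\beta+n-1)}\rceil,\qquad \mathbf v=(N^{n-1},\dots,N,1),
$$
and put $\xi=\mathbf v/|\mathbf v|$, $R=|\mathbf v|/2$ and $r=1/(8N)$. The tube
$$
Z=\{s\xi+z'\,|\,0<s<R,\ z'\perp\xi,\ |z'|<r\}
$$
projects injectively into $\T$. To see this, suppose that two of its points differ by $\mu\in\Z^n$. Then $|\mu_i-N\mu_{i+1}|\le2r(N+1)<1$, so $\mu=\mu_n\mathbf v$. Since $|\mu\cdot\xi|<R$, we get $\mu=0$.

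Let $Z_0\subset Z$ be the part where $R/4<s<3R/4$ and $|z'|<r/2$. Then $|Z_0|\ge c$. Take
$$
G=\tau\,\varphi(s/R)\,\psi(z'/r),\qquad\tau=c_0r^\beta,
$$
where $\varphi,\psi$ are fixed smooth cut-offs such that $G$ has compact support in $Z$ and equals $\tau$ on $Z_0$. For small $c_0$ we have $G\in\mathcal G_\beta$. Both $\tau$ and $\delta R$ are comparable to $\delta^\theta$. Linear functions of $z$ are single valued on $Z$, so the integral in \eqref{A0} vanishes and $A_0=I$.

Let $X$ be the corrector in the direction $\xi$, and put $\Xi=A_\delta\xi\cdot\xi-1$. Since $\nabla_zX$ has mean zero on $\T\times(-1,0)$,
$$
\Xi\ge\int_{\T\times(-1,0)}|\nabla_zX|^2+\delta^2\int_Y|\partial_yX|^2+\int_{Z_0\times(0,\tau)}(1+\partial_sX)^2 .
$$
Add a constant to $X$ so that $X_\tau(z)=\tau^{-1}\int_{-\tau}^0X\,dy$ has mean zero. Poincar\'e's inequality on $\T$ gives $\tau\|X_\tau\|^2\le C\Xi$. Comparing $X$ with $X_\tau$ along vertical segments, we get
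$$
\int_{Z_0\times(0,\tau)}X^2\le C(1+\tau^2/\delta^2)\,\Xi\le CR^2\,\Xi .
$$
Now apply Poincar\'e's inequality to $s+X$ on each segment of $Z_0\times(0,\tau)$ parallel to $\xi$. This yields
$$
\tau|Z_0|R^2\le C\int_{Z_0\times(0,\tau)}\big\{R^2(1+\partial_sX)^2+X^2\big\}\le CR^2\,\Xi .
$$
Hence $\Xi\ge c\tau\ge c\delta^\theta$. The constants in Theorem \ref{T2}(iii) do not depend on $G$, so
\begin{equation}\label{low1}
\Err(A_0)\ge c\delta^\theta-C\eps .
\end{equation}

\step{(b). Parallel ridges meeting the lateral boundary.}
Now fix a smooth $G=g(z_n)\in\mathcal G_\beta$ with $g(0)=0$ and $g\not\equiv0$. Then $p=1+\int g>1$ and $A_0=\operatorname{diag}(p,\dots,p,1)$.

Let $\nu$ be the outer normal to $\partial\omega$. Choose $u\in C^\infty(\R^n)$ with $u=x_n$ and $A_0\nabla u\cdot\nu=0$ on $\partial\omega$. This is possible because $A_0\nu\cdot\nu>0$. If $\partial_\nu u$ vanished identically, the conormal condition would give $\nu_n(1-\nu_n^2)=0$ on $\partial\omega$. This is false, since $n\ge2$ and $\nu$ takes every unit value. So $\partial_\nu u\not\equiv0$.

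Take $f=(-\dv(A_0\nabla u)+pu)/|S(x)|$, which is bounded and gives $u_{A_0}=u$. Write $x=(x',x_n)$ and define
$$
U=u+\min\{1,y_+/\delta\}\,\big(u(x',h\lfloor x_n/h\rfloor)-u(x)\big).
$$
This function belongs to $H^1(\Omega)$, because $y<0$ at the points of $\Omega$ with $x_n\in h\Z$. Its gradient $\nabla_\eps U$ equals $(\nabla u,0)$ for $y<0$. It is bounded for $0<y<\delta$, and it equals $(\nabla_{x'}u,0,0)+O(h)$ for $y>\delta$. By \eqref{mass2} and \eqref{LP}, $\|U\|_\eps^2=\int fu+O(\delta)$. Also $\int fU=\int fu+O(h)$. Therefore
\begin{equation}\label{gap}
\|u^\eps-U\|_\eps^2=\int_\Omega fu^\eps-2\int_\Omega fU+\|U\|_\eps^2=\int_\Omega f(u^\eps-u)+O(\delta).
\end{equation}

We test $u^\eps-U$ against
$$
v=\varphi(y)\,\psi(x)\,\big(\eps-\operatorname{dist}(x,\partial\omega)\big)_+ ,
$$
where $\varphi\in C_c^\infty(-1,0)$ has integral $1$ and $\psi$ is a smooth extension of $\partial_\nu u$. We have $\|v\|_\eps^2\le C\eps$ and $\|v\|_{L^1}\le C\eps^2$. Since $U=u$ on the support of $v$, equation \eqref{P} and Green's formula give
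$$
\int_\Omega\{\nabla_\eps(u^\eps-U)\cdot\nabla_\eps v+(u^\eps-U)v\}=-\eps\int_{\partial\omega}(\partial_\nu u)^2+O(\eps^2).
$$
Hence $\|u^\eps-U\|^2_\eps\ge c\eps$, and \eqref{gap} gives
\begin{equation}\label{low2}
\Err(A_0)\ge c\eps-C\delta .
\end{equation}

\step{(c). Conclusion.}
The supremum of $\Err(A_0)$ over $\mathcal G_\beta$ satisfies both \eqref{low1} and \eqref{low2}. Add a small multiple of \eqref{low1} to \eqref{low2}. Since $\theta<1$, we have $\delta=o(\delta^\theta)$. The supremum is therefore at least $c(\eps+\delta^\theta)$ for small $\eps$.\qed

\begin{thebibliography}{99}
\bibitem{AB} N. Ansini and A. Braides, \emph{Homogenization of oscillating boundaries and applications to thin films}, J. Anal. Math. 83 (2001), 151--182.
\bibitem{AD} J. M. Arrieta and J. Dom\'inguez-de-Tena, \emph{A brush problem. Homogenization involving thin domains and PDEs in graphs}, arXiv:2601.18430.
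\bibitem{ANV} J. M. Arrieta, J. C. Nakasato and M. Villanueva-Pesqueira, \emph{Homogenization in 3D thin domains with oscillating boundaries of different orders}, arXiv:2405.05599.
\bibitem{AP} J. M. Arrieta and M. C. Pereira, \emph{The Neumann problem in thin domains with very highly oscillatory boundaries}, arXiv:1104.0076.
\bibitem{AS} J. M. Arrieta and E. Santamar\'ia, \emph{Distance of attractors for thin domains}, arXiv:1704.05352.
\bibitem{AV} J. M. Arrieta and M. Villanueva-Pesqueira, \emph{Thin domains with non-smooth periodic oscillatory boundaries}, J. Math. Anal. Appl. 446 (2017), 130--164.
\bibitem{BCFP} D. Borisov, G. Cardone, L. Faella and C. Perugia, \emph{Uniform resolvent convergence for strip with fast oscillating boundary}, arXiv:1206.1771.
\bibitem{CV} K. Cherednichenko and I. Vel\v{c}i\'c, \emph{Sharp operator-norm asymptotics for thin elastic plates with rapidly oscillating periodic properties}, arXiv:1802.02639.
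\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{Gr} G. Griso, \emph{Interior error estimate for periodic homogenization}, Anal. Appl. 4 (2006), 61--79.
\bibitem{HR} J. K. Hale and G. Raugel, \emph{Reaction-diffusion equation on thin domains}, J. Math. Pures Appl. 71 (1992), 33--95.
\bibitem{JKO} V. V. Jikov, S. M. Kozlov and O. A. Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.
\bibitem{MP} T. A. Mel'nyk and A. V. Popov, \emph{Asymptotic analysis of boundary value and spectral problems in thin perforated regions with rapidly changing thickness and different limiting dimensions}, Mat. Sb. 203 (2012), no. 8, 97--124.
\bibitem{PS} M. C. Pereira and R. P. Silva, \emph{Error estimates for a Neumann problem in highly oscillating thin domains}, arXiv:1102.0315.
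\bibitem{PrS} W. Prager and J. L. Synge, \emph{Approximations in elasticity based on the concept of function space}, Quart. Appl. Math. 5 (1947), 241--269.
\bibitem{Su} T. A. Suslina, \emph{Homogenization of the Neumann problem for elliptic systems with periodic coefficients}, SIAM J. Math. Anal. 45 (2013), 3453--3493.
\end{thebibliography}
\end{document}
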